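\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ch}{\widehat{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title[A short proof of the content estimate for accessible boundaries]{A short proof of the sharp Hausdorff content estimate for accessible boundaries in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique, Gibara, Korte and Shanmugalingam showed that lower content bounds pass from the complement of a domain to its accessible boundary, with no loss in the gauge, in complete doubling spaces with a Poincar\'e inequality. We give a short proof of their theorem. All John curves from the base point are encoded in one Lipschitz function, and the Poincar\'e inequality is applied to a truncation of it. The proof gives an explicit dependence of the John constant on the thickness of the complement. An example shows that this dependence cannot be removed, and is optimal in Euclidean spaces.
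\end{abstract}

\maketitle

\noindent{\small Mathematics Subject Classification (2020): Primary: 28A78; Secondary: 30L15.}

\section{Introduction}

Let $\Om\subsetneq\R^n$ be a domain, let $x_0\in\Om$, and write $\rho(z)=d(z,\partial\Om)$. Given $c\ge1$, a rectifiable curve $\gamma$ defined on $[0,1]$ is a \emph{$c$-John curve} if its length $\ell$ satisfies
\begin{equation}\label{eq:john}
\ell(\gamma|_{[t,1]})\le c\,\rho(\gamma(t))\qquad\text{for all }t\in[0,1].
\end{equation}
The points of $\partial\Om$ at which some $c$-John curve from $x_0$ ends form the \emph{accessible}, or \emph{visible}, \emph{boundary} $\partial_{x_0}\Om(c)$. Its size is usually measured by the Hausdorff content
\[
\cH^s_\infty(E)=\inf\Big\{\sum_i r_i^s: E\subset\bigcup_iB(x_i,r_i)\Big\},
\]
and lower bounds for this quantity lead to Hardy inequalities \cite{KL}.

Such bounds were obtained by Koskela, Nandi and Nicolau \cite{KNN} for simply connected planar domains. Azzam \cite{Az} proved that if the complement of $\Om$ is uniformly thick in dimension $s\le n-1$, then the accessible boundary is large in each dimension $t<s$. He left open the case $t=s<n-1$, which was settled by Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKS}. The purpose of this note is to give a short proof of their result. In Euclidean spaces it takes the following form.

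\begin{theorem}\label{thm:euclid}
Given $0<s<n-1$ and $\ch\ge1$, there are $C_1,C_2\ge1$ and $\Delta>0$ for which the following is true. Let $\delta\in(0,1)$, and let $\Om\subsetneq\R^n$ be a domain with
\begin{equation}\label{eq:hyp-euclid}
\cH^s_\infty\big(B(x,\ch\rho(x))\setminus\Om\big)\ge\delta\,\rho(x)^s\qquad\text{for all }x\in\Om.
\end{equation}
Then, with $c=C_1\delta^{-1/(n-1-s)}$,
\[
\cH^s_\infty\big(\partial_{x_0}\Om(c)\cap B(x_0,C_2\rho(x_0))\big)\ge\Delta\,\delta\,\rho(x_0)^s\qquad\text{for all }x_0\in\Om.
\]
\end{theorem}

As in \cite{EGKS}, we work in a metric measure space $(X,d,\mu)$, where $\rho$ and $\partial_{x_0}\Om(c)$ are defined in the same way, and we allow general gauges. A \emph{gauge} $\xi$ is a positive finite function on open balls, and we abbreviate $\xi(B(x,r))$ to $\xi(x,r)$. The associated contents $\cH^\xi_r$ are recalled in Subsection~\ref{sub:content}. The gauge is \emph{doubling} if its values on two intersecting balls differ by at most a fixed factor $D_\xi$ whenever the radii differ by at most a factor $2$. The model examples are $h_q(x,r)=\mu(B(x,r))/r^q$ with $\mu$ doubling. The gauge has \emph{codimension at least $Q$} if, for some $K\ge1$,
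\begin{equation}\label{eq:codim}
\frac{\xi(x,R)}{\xi(x,r)}\le K\,\frac{h_Q(x,R)}{h_Q(x,r)}\qquad\text{for all }x\in X\text{ and }0<r\le R.
\end{equation}

Estimates in metric spaces with a loss in the exponent appear in \cite{GK} for Ahlfors regular measures and in \cite{EGKS2} for doubling measures. The estimate without loss is \cite[Theorem~1.4]{EGKS}. We prove it with an explicit John constant.

\begin{theorem}\label{thm:main}
Assume that $X$ is complete, that $\mu$ is doubling, and that a $p$-Poincar\'e inequality holds, where $1\le p<\infty$. Let $\xi$ be a doubling gauge of codimension at least $Q>p$, and let $\ch\ge1$. There are $C_1,C_2\ge1$ and $\Delta>0$, depending only on $\ch$ and the constants in these assumptions, for which the following is true. Let $\delta\in(0,1)$, and let $\Om\subsetneq X$ be a domain with
\begin{equation}\label{eq:hyp}
\cH^\xi_{\rho(x)}\big(B(x,\ch\rho(x))\setminus\Om\big)\ge\delta\,\xi(x,\rho(x))\qquad\text{for all }x\in\Om.
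\end{equation}
Then, with $c=C_1\delta^{-1/(Q-p)}$,
\begin{equation}\label{eq:conc}
\cH^\xi_{\rho(x_0)}\big(\partial_{x_0}\Om(c)\cap B(x_0,C_2\rho(x_0))\big)\ge\Delta\,\delta\,\xi(x_0,\rho(x_0))\qquad\text{for all }x_0\in\Om.
\end{equation}
\end{theorem}

The order of the quantifiers needs a comment. The constants $C_2$ and $\Delta$ are independent of $\delta$, as in \cite{EGKS}. The statement printed there also chooses the John constant before $\delta$. However, the constant produced by the proof of \cite[Lemma~4.1]{EGKS} depends on $\delta$ through the parameter $S$, and is at least of order $\delta^{-1/(Q-p)}$. The next proposition shows that the statement is false if $c$ is required to be independent of $\delta$, and that the power of $\delta$ in the John constant of Theorem~\ref{thm:euclid} cannot be improved.

\begin{proposition}\label{prop:example}
Let $0<s<n-1$. There is $\kappa=\kappa(n,s)>0$ such that, for every sufficiently large $c$, some domain $\Om\subsetneq\R^n$ containing $0$ satisfies \eqref{eq:hyp-euclid} with $\ch=2$ and $\delta=\kappa\,c^{-(n-1-s)}$, while $\cH^s_\infty(\partial_0\Om(c))=0$.
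\end{proposition}

To our knowledge, the proof in \cite{EGKS} is the only earlier proof of Theorem~\ref{thm:main}. After a reduction to geodesic spaces, it uses maximal functions and a pointwise Poincar\'e inequality to build curves that avoid a sparse family of balls at every scale \cite[Lemma~3.4]{EGKS}. These curves drive an iteration \cite[Lemma~4.1]{EGKS}, whose steps are finally joined into a John curve. Our proof needs no avoiding curves, no maximal functions and no change of metric. Instead we consider the largest margin $u(z)$ by which a curve from $x_0$ to $z$ can satisfy \eqref{eq:john}. This function lies below $c\rho$, and its slope is bounded independently of $c$ away from the set where $u=c\rho$. So if $u$ falls steeply across a ball, the Poincar\'e inequality on that one ball forces this contact set to be large. The theorem then follows from the $5$-covering theorem.

Several ingredients are borrowed. From \cite{EGKS} we take the notion of a ball that is bad for a given cover, the plan of contradicting badness by looking at smaller balls, and the use of the gap $Q-p$ together with a covering argument. The Poincar\'e inequality is used in \cite{GK,EGKS2} to count the balls at which a reachable region meets the boundary. Our choice of scale in Lemma~\ref{lem:wall} is modeled on the usual proof of Gustin's boxing inequality; see \cite{Gus,KKST}. Defining a function by optimizing over curves is a standard device, see \cite{HKST}, although we have not seen the function $u$ used before.

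Since $C_2$ and $\Delta$ do not depend on $\delta$, we also recover \cite[Corollary~1.7]{EGKS}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the estimate \eqref{eq:conc} holds with $\partial\Om$ in place of $\partial_{x_0}\Om(c)$.
\end{corollary}

Section~\ref{sec:prelim} lists the textbook facts that we use. The function $u$ is studied in Section~\ref{sec:prep}, and the two theorems are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:example} contains the proof of Proposition~\ref{prop:example} and is not needed for the theorems.

\section{Preliminaries}\label{sec:prelim}

Balls are open and come with a specified center and radius $\rad(B)$, and $MB$ is the concentric ball with radius $M\rad(B)$. Throughout, $(X,d)$ is complete and $\mu$ is a \emph{doubling} Radon measure, meaning that $0<\mu(2B)\le D\mu(B)<\infty$ for every ball $B$. We write $f_B=\fint_Bf\,d\mu$ for the mean of $f$ over $B$.

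For a Lipschitz function $f$ on $X$, put
\[
\Lip f(z)=\limsup_{z'\to z}\frac{|f(z')-f(z)|}{d(z,z')}.
\]
This is an upper gradient of $f$, see \cite[Section~6.2]{HKST}. Hence the $p$-Poincar\'e inequality provides $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_B|f-f_B|\,d\mu\le C_P\rad(B)\Big(\fint_{\lambda B}(\Lip f)^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B$ and all Lipschitz functions $f$.

We use three standard consequences of these assumptions. First, a ball of radius at most $Mr$ can be covered by $N(M,D)$ balls of radius $r$ centered in it. Second, closed bounded sets are compact. For both see \cite[Section~4.1]{HKST}. Third, $X$ is \emph{quasiconvex}: there is $L\ge1$, depending only on the doubling and Poincar\'e constants, such that any $z,z'\in X$ are joined by a curve of length at most $L\,d(z,z')$ \cite[Theorem~8.3.2]{HKST}.

\subsection{Notational conventions}

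The \emph{data} are the numbers $p,Q,D,C_P,\lambda,L,D_\xi,K$ and $\ch$. The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on the data. In particular, they never depend on $c$, $\delta$ or $\Delta$. We write $t_+=\max\{t,0\}$, and $\supp u$ is the closure of $\{u\ne0\}$.

\subsection{Hausdorff content}\label{sub:content}

For a countable family $\cC$ of balls, let $\xi(\cC)=\sum_{B\in\cC}\xi(B)$ and $\rad(\cC)=\sup_{B\in\cC}\rad(B)$; both are $0$ if $\cC$ is empty. The content $\cH^\xi_r(E)$ is the infimum of $\xi(\cC)$ over all such families that cover $E$ and have $\rad(\cC)\le r$. When $E$ is compact, finite families suffice.

Let $\zeta$ be either of the doubling gauges $\xi$ and $h_p$. Iterating the doubling condition gives
\begin{equation}\label{eq:compare}
\zeta(x,r)\simeq\zeta(z,s)\qquad\text{whenever }d(x,z)\lesssim r\simeq s.
\end{equation}
Apply \eqref{eq:codim} at a point $z$, and then move the center of the larger ball by \eqref{eq:compare}. This gives
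\begin{equation}\label{eq:gain}
\frac{h_p(z,s)}{h_p(x,r)}\lesssim\Big(\frac sr\Big)^{Q-p}\,\frac{\xi(z,s)}{\xi(x,r)}\qquad\text{whenever }s\le r\text{ and }d(x,z)\le\lambda r.
\end{equation}

Upper bounds for contents will come from the following familiar lemma.

\begin{lemma}\label{lem:cover}
Let $\zeta\in\{\xi,h_p\}$, let $\nu$ be a Borel measure, and let $R,\theta>0$. Suppose that each point of $E$ is the center of a ball $B$ with $\rad(B)\lesssim R$ and $\zeta(B)\le\theta\,\nu(B)$, and that all these balls lie in an open set $U$. Then $\cH^\zeta_R(E)\lesssim\theta\,\nu(U)$.
\end{lemma}

\begin{proof}
The $5$-covering theorem \cite[Section~3.3]{HKST} selects countably many disjoint balls $B_j$ among the given ones such that the balls $5B_j$ cover $E$. If $\rad(5B_j)>R$, then $\rad(B_j)\simeq R$, and $5B_j$ is covered by boundedly many balls of radius $R$ centered in it. Otherwise $5B_j$ is an admissible cover of itself. In both cases \eqref{eq:compare} gives $\cH^\zeta_R(5B_j)\lesssim\zeta(B_j)\le\theta\,\nu(B_j)$. Now sum over $j$.
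\end{proof}

\section{Preparation for the proof of Theorem~\ref{thm:main}}\label{sec:prep}

In this section we fix a domain $\Om\subsetneq X$, a point $x_0\in\Om$ and a number $c\ge1$. The function $\rho=d(\cdot,\partial\Om)$ is considered on all of $X$. Neither $\xi$ nor the hypothesis \eqref{eq:hyp} is used here.

\subsection{The margin function}

The \emph{margin} of a rectifiable curve $\gamma:[0,1]\to X$ is
\[
m(\gamma)=\min_{0\le t\le1}\big(c\,\rho(\gamma(t))-\ell(\gamma|_{[t,1]})\big).
\]
Thus $\gamma$ is $c$-John exactly when $m(\gamma)\ge0$. For $z\in X$ define
\[
u(z)=\sup\{m(\gamma)_+:\gamma\text{ is a rectifiable curve from }x_0\text{ to }z\}.
\]
Taking $t=1$ shows that $0\le u\le c\rho$. The constant curve shows that $x_0$ belongs to the \emph{contact set}
\[
F=\{z\in X:u(z)=c\,\rho(z)>0\}.
\]

\begin{lemma}\label{lem:u}
The function $u$ has the following properties.
\begin{enumerate}
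\item[(a)] It is $cL$-Lipschitz, and $\Lip u(z)\le L$ at each point $z$ with $u(z)<c\rho(z)$.
\item[(b)] We have $F\subset\{u>0\}\subset\Om$ and $\supp u\setminus\Om\subset\partial_{x_0}\Om(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join $z$ to $z'$ by a curve $\sigma$ with $\ell(\sigma)\le L\,d(z,z')$. Since $\rho$ is $1$-Lipschitz and $c\ge1$, we have $m(\sigma)\ge c\rho(z)-c\,\ell(\sigma)$. If $\gamma$ runs from $x_0$ to $z$, then $\gamma$ followed by $\sigma$ has margin $\min\{m(\gamma)-\ell(\sigma),m(\sigma)\}$. When $u(z)>0$, taking the supremum over $\gamma$ gives
\[
u(z')\ge\min\big\{u(z)-L\,d(z,z'),\ c\rho(z)-cL\,d(z,z')\big\},
\]
and when $u(z)=0$ this inequality is trivial. As $u\le c\rho$, it follows that $u$ is $cL$-Lipschitz. If $u(z)<c\rho(z)$ and $z'$ is close to $z$, then the minimum equals its first entry. By continuity, the same holds with $z$ and $z'$ interchanged. Hence $|u(z)-u(z')|\le L\,d(z,z')$ for such $z'$.

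(b) A curve from $x_0$ with positive margin misses $\partial\Om$, and so stays in $\Om$. Thus $\{u>0\}\subset\Om$. Now let $w\in\supp u\setminus\Om$. Then $w\in\partial\Om$, and there are $c$-John curves from $x_0$ whose end points tend to $w$. Their lengths are at most $c\rho(x_0)$. Parametrize them with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve from $x_0$ to $w$. This curve satisfies \eqref{eq:john} because length is lower semicontinuous.
\end{proof}

\subsection{The size of the contact set}

The next lemma says that if $u$ vanishes near a point $x$ close to $F$, then at some scale $r$ there is a large set of contact points near $x$, all at distance about $r/c$ from $\partial\Om$.

\begin{lemma}\label{lem:wall}
There is $A\ge1$, depending only on the data, with the following property. Suppose that $c\ge8A\ch$, $y\in F$ and $x\in B(y,\ch\rho(y))\setminus\supp u$. Then for some $0<r\le2\ch\rho(y)$ the set
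\[
W=\{z\in F: d(z,x)\le\lambda r\text{ and }Ar\le c\rho(z)\le2Ar\}
\]
satisfies $\cH^{h_p}_r(W)\gtrsim h_p(x,r)$.
\end{lemma}

\begin{proof}
Let $R=2\ch\rho(y)$ and $B'=B(y,\rho(y)/(2L))\subset B(x,R)$. By doubling, $\mu(B')\ge a\,\mu(B(x,R))$ for some $a\in(0,\frac12]$ depending only on $D$, $L$ and $\ch$. We set $A=4DC_PL/a$.

By Lemma~\ref{lem:u}(a), we have $u\ge c\rho(y)/2\ge2AR$ on $B'$. Therefore the inequality
\[
\mu\big(B(x,r)\cap\{u\ge2Ar\}\big)\ge a\,\mu(B(x,r))
\]
holds for $r=R$. It fails for all small $r$, since $x\notin\supp u$. Fix $r=2^{-k}R$, with $k\ge0$, such that it holds for $r$ and fails for $r/2$. Put
\[
B=B(x,r),\qquad v=\min\Big\{1,\Big(\frac{u}{Ar}-1\Big)_+\Big\}.
\]
Then $v=1$ on $\{u\ge2Ar\}$ and $v=0$ on $\{u\le Ar\}$, so the choice of $r$ gives
\begin{equation}\label{eq:v}
v_B\ge a\qquad\text{and}\qquad\mu(B\cap\{v=0\})\ge\tfrac12\,\mu(B(x,r/2))\ge\frac{\mu(B)}{2D}.
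\end{equation}
Moreover, $\Lip v(z)\le L/(Ar)$ for $z\in\lambda B\setminus W$. Indeed, either $u(z)\notin[Ar,2Ar]$ and $v$ is constant near $z$, or else $u(z)<c\rho(z)$ and Lemma~\ref{lem:u}(a) applies.

The set $W$ is compact. Cover it by finitely many balls $B(w_j,s_j)$ with $s_j\le r$, and put
\[
\varphi=\max_j\Big(2-\frac{d(\cdot,w_j)}{s_j}\Big)_+,\qquad g=\max_j\frac{1_{B(w_j,3s_j)}}{s_j},\qquad f=(v-\varphi)_+,
\]
where an empty maximum is $0$. Then $\Lip\varphi\le g$ and $\varphi\le2rg$. The Lipschitz function $f$ vanishes on each $B(w_j,s_j)$, hence in a neighborhood of $W$. Consequently
\[
\Lip f\le\frac{L}{Ar}+g\qquad\text{on all of }\lambda B.
\]
It also vanishes where $v$ does, so $f_B\le2D\fint_B|f-f_B|\,d\mu$ by \eqref{eq:v}. Since $v\le f+\varphi$, the Poincar\'e inequality \eqref{eq:PI} and the inequalities of Minkowski and H\"older yield
\[
a\le f_B+\varphi_B\le\frac{2DC_PL}{A}+(2DC_P+2)\,r\,\Big(\frac1{\mu(B)}\int_Xg^p\,d\mu\Big)^{1/p}.
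\]
The first term on the right equals $a/2$. Hence
\[
h_p(x,r)\lesssim\int_Xg^p\,d\mu\le D^2\sum_jh_p(w_j,s_j),
\]
and we take the infimum over all covers.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume that the accessible boundary has a cover with small $\xi$-sum, and pick a nearly smallest ball, centered in $F$, in which the cover is still small. The cover is then large near every point of the sets $W$ from Lemma~\ref{lem:wall}, and this is incompatible with \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be as in Lemma~\ref{lem:wall}. The constant $\Delta\in(0,1]$ will be chosen in Step~3. Set
\[
\Lambda=5\lambda\ch,\qquad C_2=2\Lambda,\qquad\epsilon=\Delta\delta,\qquad c=2A\Lambda\,\epsilon^{-1/(Q-p)},
\]
and note that $c\ge8A\ch$. Fix $x_0\in\Om$, and let $u$ and $F$ be as in Section~\ref{sec:prep}. For $z\in\Om$ write $B_z=B(z,\Lambda\rho(z))$. By Lemma~\ref{lem:u}(b), the compact set
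\[
E=(\supp u\setminus\Om)\cap\overline{B_{x_0}}
\]
is contained in $\partial_{x_0}\Om(c)\cap B(x_0,C_2\rho(x_0))$. Suppose that \eqref{eq:conc} fails at $x_0$. Then $E$ has a finite cover $\cC$ by balls with $\rad(\cC)\le\rho(x_0)$ and $\xi(\cC)<\epsilon\,\xi(x_0,\rho(x_0))$.

\smallskip
\noindent\emph{Step 1: a nearly smallest bad ball.}
Let $\cC_z$ consist of the balls of $\cC$ that meet $B_z$. Call a point $z\in F$ \emph{bad} if
\begin{equation}\label{eq:bad}
B_z\subset B_{x_0},\qquad\rad(\cC_z)\le\rho(z),\qquad\xi(\cC_z)<\epsilon\,\xi(z,\rho(z)).
\end{equation}
The point $x_0$ is bad. Suppose that there were bad points $z_k$ with $\rho(z_k)\to0$. A subsequence would converge to a point of $E$, so some ball $B\in\cC$ would contain infinitely many $z_k$. For these $k$ we would have $\rad(B)\le\rho(z_k)$, which is impossible. Thus $\rho$ has a positive infimum on the bad points, and we can fix a bad point $y$ such that no point $z$ with $\rho(z)\le\rho(y)/2$ is bad.

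Let $\nu$ be the sum, over $B\in\cC_y$, of point masses of weight $\xi(B)$ at the center of $B$. Then
\begin{equation}\label{eq:mass}
\nu(X)=\xi(\cC_y)<\epsilon\,\xi(y,\rho(y)).
\end{equation}

\smallskip
\noindent\emph{Step 2: a density bound.}
We claim that for each $x\in B(y,\ch\rho(y))\setminus\Om$ there is $t>0$ with
\begin{equation}\label{eq:claim}
t\lesssim\rho(y)\qquad\text{and}\qquad\xi(x,t)\lesssim\nu(B(x,t)).
\end{equation}
Note that $x\in B_y\subset B_{x_0}$. If $x\in\supp u$, then $x\in E$, so $x$ lies in some $B\in\cC_y$. By \eqref{eq:compare} we may take $t=\rad(B)$.

If $x\notin\supp u$, let $r\le2\ch\rho(y)$ and $W$ be given by Lemma~\ref{lem:wall}. By the choice of $c$, every $z\in W$ satisfies
\begin{equation}\label{eq:small}
\Lambda\rho(z)\le\epsilon^{1/(Q-p)}\,r\le r.
\end{equation}
By the choice of $\Lambda$, it follows that $\rho(z)\le\rho(y)/2$ and $B_z\subset B(x,2\lambda r)\subset B_y$. Hence $\cC_z\subset\cC_y$, and $z$ is not bad, although it satisfies the first condition in \eqref{eq:bad}. Put
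\[
s_z=\max\{\rho(z),\rad(\cC_z)\}\le\rho(y).
\]
The balls of $\cC_z$ have their centers in $B(z,2\Lambda s_z)$. If $s_z>\rho(z)$, then one of them has radius $s_z$, and \eqref{eq:compare} applies to it. If $s_z=\rho(z)$, then the third condition in \eqref{eq:bad} must fail. Therefore
\begin{equation}\label{eq:cases}
\nu(B(z,2\Lambda s_z))\ge\xi(\cC_z)\gtrsim
\begin{cases}
\xi(z,s_z)&\text{if }s_z>\rho(z),\\
\epsilon\,\xi(z,s_z)&\text{if }s_z=\rho(z).
\end{cases}
\end{equation}

Suppose first that $s_z>r$ for some $z\in W$. Then the first case of \eqref{eq:cases} occurs, and $B(z,2\Lambda s_z)\subset B(x,3\Lambda s_z)$. So \eqref{eq:claim} holds with $t=3\Lambda s_z$.

Suppose next that $s_z\le r$ for all $z\in W$. The factor $(s_z/r)^{Q-p}$ is at most $1$ in the first case of \eqref{eq:cases}, and by \eqref{eq:small} it is at most $\epsilon$ in the second. In both cases \eqref{eq:gain} gives
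\[
h_p(z,2\Lambda s_z)\simeq h_p(z,s_z)\lesssim\frac{h_p(x,r)}{\xi(x,r)}\,\nu(B(z,2\Lambda s_z)).
\]
The balls $B(z,2\Lambda s_z)$ lie in $B(x,3\Lambda r)$. Lemmas~\ref{lem:wall} and~\ref{lem:cover} thus show that
\[
h_p(x,r)\lesssim\cH^{h_p}_r(W)\lesssim\frac{h_p(x,r)}{\xi(x,r)}\,\nu(B(x,3\Lambda r)).
\]
So \eqref{eq:claim} holds with $t=3\Lambda r$, and the claim is proved.

\smallskip
\noindent\emph{Step 3: conclusion.}
We apply \eqref{eq:hyp} at $y\in F\subset\Om$, then Lemma~\ref{lem:cover} with the balls from \eqref{eq:claim}, and finally \eqref{eq:mass}. This gives
\[
\delta\,\xi(y,\rho(y))\le\cH^\xi_{\rho(y)}\big(B(y,\ch\rho(y))\setminus\Om\big)\le C_*\,\nu(X)<C_*\Delta\,\delta\,\xi(y,\rho(y)),
\]
where $C_*\ge1$ depends only on the data. With $\Delta=1/C_*$ this is a contradiction. The theorem follows, with $C_1=2A\Lambda\,C_*^{1/(Q-p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
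Take Lebesgue measure, $p=1$, $\xi(x,r)=r^s$ and $Q=n-s>1$. Since $\cH^\xi_r\ge\cH^s_\infty$, the assumption \eqref{eq:hyp-euclid} implies \eqref{eq:hyp}. If $E\subset B(x_0,C_2r)$, then $\cH^\xi_r(E)\lesssim\cH^s_\infty(E)$, because any cover that uses a ball of radius larger than $r$ has sum at least $r^s\gtrsim\cH^\xi_r(E)$. Hence \eqref{eq:conc} gives the result, after a change of $\Delta$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}

A fine net on a sphere stops John curves, as was observed in \cite[Section~5]{GK}. We repeat such a net self-similarly and place a solid ball inside each small sphere. In this appendix the implicit constants depend only on $n$ and $s$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\eta=1/(4c)$, and let $Z$ be a maximal $\eta$-separated subset of the unit sphere $S$. It has $N\simeq\eta^{1-n}$ points. Define $\tau$ by $N\tau^s=1/2$. Then $\tau^s\simeq\eta^{n-1}$, and since $s<n-1$ we have $\tau\le\eta/4$ for large $c$.

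For $z\in Z$ let $T_z(x)=z+\tau x$. Let $\cT_k$ be the set of compositions of $k$ of these maps, with $\cT_0=\{\mathrm{id}\}$. Let $P$ and $V$ be the closed balls about $0$ of radii $1/2$ and $2$. Note that $T_z(V)\subset V\setminus\{0\}$. Put
\[
G=\big(\R^n\setminus B(0,2)\big)\cup\bigcup_{k\ge1}\bigcup_{T\in\cT_k}T(P),\qquad Y=\bigcap_{k\ge1}\bigcup_{T\in\cT_k}T(V).
\]
Then $\overline G\subset G\cup Y$ and $0\notin\overline G$. Also $\cH^s_\infty(Y)=0$, because $N^k\tau^{ks}=2^{-k}\to0$. Let $\Om$ be the component of $\R^n\setminus\overline G$ that contains $0$. Then $\partial\Om\subset\overline G$, and $\rho=d(\cdot,G)$ on $\overline\Om$.

\smallskip
\noindent\emph{The accessible boundary is contained in $Y$.}
A $c$-John curve from $0$ is constant once it meets $\partial\Om$, so it stays in $\overline\Om$. Suppose that it ends in $T(P)$, where $T\in\cT_k$ and $k\ge1$. Then it crosses the sphere $T(S)$ at a point where its remaining length is at least $\tau^k/2$. Since $T(Z)\subset G$, at that point we have $c\rho\le c\eta\tau^k=\tau^k/4$. This contradicts \eqref{eq:john}. The same argument with $k=0$ shows that the curve cannot end outside $B(0,2)$. Thus $\partial_0\Om(c)\subset\overline G\setminus G\subset Y$.

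\smallskip
\noindent\emph{The complement is thick.}
Let $G_1=\bigcup_{z\in Z}T_z(P)$, and let $\nu$ spread mass $\tau^s\simeq\eta^{n-1}$ uniformly over each ball $T_z(P)$. A ball of radius $t\le\eta$ meets boundedly many of these balls, and receives mass at most $\tau^s\min\{1,(2t/\tau)^n\}\lesssim t^s$ from each. A ball of radius $t\ge\eta$ has measure $\lesssim\min\{t^{n-1},1\}\le t^s$. Hence $\nu\lesssim\cH^s_\infty$ on Borel sets.

If $z\in Z$ and $\tau\le t\le2$, then $B(z,t)$ contains $T_{z'}(P)$ for every $z'\in Z\cap B(z,t/2)$. The number of such $z'$ is $\gtrsim\max\{1,t/\eta\}^{n-1}$. Therefore
\begin{equation}\label{eq:layer}
\cH^s_\infty(G_1\cap B(z,t))\gtrsim\nu(B(z,t))\gtrsim\max\{\eta,t\}^{n-1}\ge\eta^{n-1-s}\,t^s.
\end{equation}

Now let $x\in\Om$ and $r=\rho(x)/2\le1$. Choose $e\in G$ with $|e-x|<3r$, so that $B(e,r)\subset B(x,2\rho(x))$. It suffices to show that
\[
\cH^s_\infty(G\cap B(e,r))\gtrsim\eta^{n-1-s}\,r^s.
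\]
If $|e|\ge2$, or if $e\in T(P)$ with $T\in\cT_k$ and $r\le4\tau^k$, then $G\cap B(e,r)$ contains a ball of radius comparable to $r$, and we are done. Otherwise $e\in T(P)$ with $T\in\cT_k$, and $4\tau^{j+1}<r\le4\tau^j$ for some $0\le j<k$. Then $e\in T'(T_z(V))$ for some $T'\in\cT_j$ and $z\in Z$, so that $|e-T'(z)|\le2\tau^{j+1}<r/2$. With $t=\tau^{-j}r/2\in[\tau,2]$ we obtain
\[
T'(G_1\cap B(z,t))\subset G\cap B(e,r).
\]
As $T'$ is a similarity with ratio $\tau^j$, the required bound follows from \eqref{eq:layer}.
\end{proof}

\end{document}
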